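# Timed Parity Games with Unknown Jitter Are EXPTIME-Complete

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chatterjee, Henzinger and Prabhu showed how to solve timed parity games in which the controller's actions suffer a given amount of jitter. They left open the problem of deciding whether *some* positive jitter can be tolerated. We prove that this problem is decidable and EXPTIME-complete, with no restriction on the game. If any jitter can be tolerated, then a doubly exponentially small one can, and such precision is sometimes necessary. The same method solves two-player parity games under the conservative and excess perturbation semantics. It also decides whether a plant can be controlled, at some sampling rate, by a digital controller that cannot read the plant's clocks and acts with latency and jitter.

## 1. Introduction

A winning strategy in a timed game may need infinite precision, or precision that grows without bound during a play. No device implements such a strategy. Chatterjee, Henzinger and Prabhu [CHP] therefore introduced *bounded-robust* strategies, which must win even when the plant delays each controller action by up to $\varepsilon$. They solved these games for a given rational $\varepsilon$, and wrote:

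> The question of the *existence* of a non-zero jitter for which a game can be won with a bounded-robust strategy remains open.

This asks whether a specification can be met by sufficiently precise hardware. It is the synthesis counterpart of robust verification [Pu, DDMR].

### Previous results

The existence of a positive perturbation bound has been decided in the following related, turn-based settings. The two semantics are defined in Section 2.

| Work | Semantics | Power of the opponent | Objective | Complexity |
|---|---|---|---|---|
| Bouyer, Markey, Sankur [BMS] | excess | perturbs, and chooses its own delays | reachability | EXPTIME-complete |
| Monmege, Parreaux, Reynier [MPR] | conservative | perturbs, and chooses its own delays | reachability | EXPTIME-complete |
| Sankur, Bouyer, Markey, Reynier [SBMR] | conservative | only perturbs | Büchi | PSPACE-complete |
| Barbot, Busatto-Gaston, Dima, Oualhadj [BBDO] | conservative, with exact punctual edges | only perturbs | Büchi | in PSPACE |
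| Oualhadj, Reynier, Sankur [ORS] | conservative | perturbs, and resolves nondeterminism | Büchi | EXPTIME-complete |

In each case either the objective is reachability or the plant chooses no delays of its own. To our knowledge, decidability without both restrictions was open even for safety. On the negative side, Cassez, Henzinger and Raskin [CHR] proved that control at an unknown sampling rate is undecidable when the controller acts exactly at the sampling instants.

### New results

1. The question of [CHP] is EXPTIME-complete for arbitrary concurrent timed parity games, with a tight doubly exponential bound on the precision needed (Theorem 1).
2. Two-player parity games with unknown perturbation are EXPTIME-complete under both the conservative and the excess semantics (Theorem 2).
3. Digital control at an unknown sampling rate is EXPTIME-complete when actions suffer latency and jitter of one sampling period (Theorem 3).

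### Method

A game with jitter $1/N$ can be solved on a grid with $N$ cells per time unit. For unknown $N$ this does not help directly, since games in which both players pick points of an unbounded discrete order are undecidable [EFK].

We let the controller build the grid herself, and keep only a few of its points at any time. When the plant picks a time, the controller *searches* for it: she places markers, and the plant only says on which side of each marker its time lies. She may stop whenever she likes, which can only leave her less informed. After this transformation the controller alone chooses numbers, and one-sided games of that kind are decidable.

This transformation (Section 4) is the main new idea. The one-sided games of Section 3 are a bounded-range variant of those of Exibard, Filiot and Khalimov [EFK]. We follow their plan of $\omega$-regular approximation, pumping and online assignment of values, and give a direct proof. A link between sampling rates and boundedness problems appears earlier in [AKY].

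## 2. Definitions and main theorems

The players are Controller (she) and Plant (it). A *timed game* $\mathcal A$ has finite sets $L$ of locations and $X$ of clocks, and disjoint action sets $A_C$ and $A_P$. Each location has an invariant and a priority. Each edge has a source, an action, a guard, a set of clocks to reset, and a target. There is at most one edge for each source and action.

Guards and invariants are Boolean combinations of atoms $x\bowtie c$, where ${\bowtie}\in\{<,\le,=,\ge,>\}$ and $c\in\mathbb N$ is written in binary. Let $M\ge1$ bound all constants. *Regions* are those of [AD] for the constant $M$.

A *state* is a location with a clock valuation satisfying its invariant. The move $(\Delta,a)$ waits for time $\Delta\ge 0$ and then fires the $a$-edge. The idle move $(\Delta,\bot)$ only waits. A move is *legal* if the invariant holds throughout the wait and, when $a\ne\bot$, the edge exists, its guard holds, and it leads to a state. A run satisfies the *parity objective* if the largest priority seen infinitely often is even.

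### Games with jitter

The input also specifies a set $J\subseteq A_C$ of *imprecise* actions. The case studied in [CHP] is $J=A_C$. The game $\mathcal A(\varepsilon,\rho)$, with jitter $\varepsilon$ and response time $\rho$, proceeds in rounds.

Controller may *relinquish* a round. Plant then makes any legal move with an action in $A_P\cup\{\bot\}$.

Otherwise she proposes $(\Delta,a)$ with $a\in A_C\cup\{\bot\}$. Its *window* is $[\Delta,\Delta^+]$, where $\Delta^+=\Delta+\varepsilon$ if $a\in J$, and $\Delta^+=\Delta$ otherwise. The move $(\Delta',a)$ must be legal for every $\Delta'$ in the window. If $a\in J$, the window must also open at least $\rho$ time units after the last edge was fired (initially, after the start of the play). Plant then does one of the following:

- it executes $(\Delta',a)$ for some $\Delta'$ in the window, and Controller is *blamed* for the round;
- it makes a legal move $(\Delta',b)$ with $b\in A_P$ and $\Delta'\le\Delta^+$;
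- it idles for a time $\Delta'\le\Delta$.

Controller wins if time diverges and the parity objective holds, or if time converges and she is blamed only finitely often. This is the treatment of Zeno runs in [CHP]. Decreasing $\varepsilon$ or $\rho$ only helps her.

In [CHP] the players propose their moves simultaneously. Since Controller must win against every behaviour of Plant, letting Plant move second changes nothing. As in the automaton constructed in [CHP, §4.2], Plant cannot cancel an action by idling once its window has opened. Otherwise it could suppress every imprecise action by always idling for $\varepsilon/2$.

**Theorem 1.** Let $\mathrm{Rob}(\mathcal A)$ be the set of states from which Controller wins $\mathcal A(\varepsilon,\varepsilon)$ for some $\varepsilon>0$.

(a) $\mathrm{Rob}(\mathcal A)$ is a union of regions and is computable in exponential time. Deciding whether $(\ell_0,\mathbf 0)\in\mathrm{Rob}(\mathcal A)$ is EXPTIME-complete. Hardness holds with two clocks, a safety objective and $J=A_C$.

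(b) There is a polynomial $p$ such that, if $(\ell_0,\mathbf 0)\in\mathrm{Rob}(\mathcal A)$, then Controller wins from this state with $\varepsilon=2^{-2^{p(|\mathcal A|)}}$.

(c) There are four-clock safety games of size $O(n)$, with $J=A_C$, that Controller wins from $(\ell_0,\mathbf 0)$ for some $\varepsilon>0$ but for no $\varepsilon>2^{-2^n}$.

The same statements hold for $\mathcal A(\varepsilon,0)$.

### Conservative and excess semantics

In a *turn-based* timed game each location belongs to one player. There are no invariants and no condition on time divergence. The owner of the current location picks a delay and an edge, and loses if unable to do so.

Plant's moves are exact. For an imprecise action, Controller picks a delay $\Delta\ge\varepsilon$, and Plant picks the actual delay in $[\Delta-\varepsilon,\Delta+\varepsilon]$. The *conservative* semantics requires the guard to hold on this whole interval. The *excess* semantics requires it only at $\Delta$.

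**Theorem 2.** Under either semantics, with an arbitrary set of imprecise actions, it is EXPTIME-complete to decide whether Controller wins a turn-based timed parity game from $(\ell_0,\mathbf 0)$ for some $\varepsilon>0$. The bound of Theorem 1(b) holds here too.

### Digital controllers

The strategies above read exact clock values. We now remove that ability. Assume that guards and invariants are conjunctions of atoms. Start in $(\ell_0,\mathbf 0)$, and cut time into *slots* $[i/N,(i+1)/N)$.

At time $i/N$, a *digital controller of rate $N$* knows which edges were fired in each earlier slot and in which order. It knows nothing else. It may then issue one command $a\in A_C$, which cannot be withdrawn. The command is delivered at an instant of $[(i+1)/N,(i+2)/N)$ chosen by Plant. On delivery the $a$-edge fires if this is legal, and otherwise there is a *fault*.

Plant fires its own edges at any legal times and orders simultaneous events. Time passes only while the invariant holds. The controller is *correct* if no run contains a fault and every time-divergent run satisfies the parity objective.

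**Theorem 3.** It is EXPTIME-complete to decide whether a correct digital controller exists for some rate $N$. If one exists, then a correct finite-state controller exists for every $N\ge2^{2^{p(|\mathcal A|)}}$, where $p$ is a fixed polynomial.

This is consistent with [CHR], because our controller does not act exactly at the sampling instants.

### Standard tools

We use two published facts.

- A nondeterministic Büchi automaton with $n$ states can be converted into a deterministic parity automaton with $2^{O(n\log n)}$ states and $O(n)$ priorities [Pi].
- Parity games are positionally determined, and a game of size $P$ with $d$ priorities can be solved in time $P^{O(d)}$ [Z].

We allow Büchi acceptance on transitions, which costs at most a factor of two in states.

## 3. Ruler games

A *ruler* is a finite list of *markers*. Its first and last markers, the *ends*, are permanent. One may insert a new marker between two consecutive markers, or delete a marker other than an end. The markers currently in the list are *live*.

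A *ruler game* $H$ is played on a finite two-player graph with an initial vertex and no dead ends. Each vertex specifies a ruler length between $2$ and $m$, initially $2$. Each edge specifies an insertion at some position, a deletion at some position, or no operation, consistently with the lengths. A Büchi automaton with $n$ states reads the edges of a play and accepts the *bad* plays.

At *resolution* $N$, the two ends have values $0$ and $N$. Whenever a marker $w$ is inserted, Controller must give it a permanent integer value $\mathrm{val}(w)$ strictly between the values of its neighbours. She wins if she can always do so and the play is not bad.

**Lemma 4.** Whether Controller wins $H$ at some resolution is decidable in time $(2|H|)^{\mathrm{poly}(m+n)}$. If she does, then she wins with finite memory at every resolution $N\ge4^B$, for some $B\le|H|\cdot2^{\mathrm{poly}(m+n)}$.

*Proof.* The *left parent* and *right parent* of an inserted marker are its two neighbours at the moment of insertion. A *left chain* is a sequence $u_0,u_1,\dots$ in which $u_0$ is the left end and each $u_j$ is the left parent of $u_{j+1}$. Right chains are defined symmetrically.

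For $u$ other than the right end, let $d_L(u)$ be the number of steps in the left chain ending at $u$. For $u$ other than the left end, define $d_R(u)$ likewise.

Let $H_\omega$ be the game on the same graph, without values, in which Controller wins if the play is not bad and has no infinite left or right chain. Values are strictly monotone along chains. So a strategy that wins $H$ at some resolution also wins $H_\omega$. We show how to solve $H_\omega$, and then prove the converse.

*Solving $H_\omega$.* A Büchi automaton with $m$ states detects an infinite left chain. It stores the position of one marker, initially the left end. It updates this position as the ruler changes, and blocks if the marker is deleted. When a marker is inserted immediately to the right of the stored one, it may switch to the new marker by an accepting transition. Right chains are detected symmetrically.

Hence the plays lost by Controller are accepted by a Büchi automaton with $O(m+n)$ states. Determinize it, complement it, and take the product with $H$. The result is a parity game of size $P\le|H|\cdot2^{\mathrm{poly}(m+n)}$ with $O(m+n)$ priorities. It can be solved in the stated time.

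*Bounding the chains.* Suppose that Controller wins $H_\omega$. Fix a positional winning strategy $\sigma$ in the product, and put $B=mP$. We claim that $d_L,d_R\le B$ in every play consistent with $\sigma$.

Suppose that such a play has a left chain $u_0,\dots,u_h$ with $h>mP$. For $1\le j\le h$, record the product vertex and the position of $u_j$ just after $u_j$ is inserted. Two of these records coincide. The segment of the play between them is a cycle of the product that is consistent with $\sigma$. On this segment the chain automaton has a cycle containing an accepting transition. Repeating the segment forever gives a play consistent with $\sigma$ that has an infinite left chain, a contradiction. Right chains are symmetric.

*Choosing values.* Let $N\ge4^B$. Controller follows $\sigma$, and gives a marker $w$ inserted between $u$ and $v$ the value
$$\mathrm{val}(w)=\left\lfloor\frac{\mathrm{val}(u)+\mathrm{val}(v)}2\right\rfloor .$$
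We show by induction that any two live markers $u'$ and $v'$, with $u'$ to the left of $v'$ and not necessarily adjacent to it, satisfy
$$\mathrm{val}(v')-\mathrm{val}(u')\ \ge\ 2^{\,2B-d_L(u')-d_R(v')}.\tag{1}$$
By the claim, the right side is always a positive integer.

Inequality (1) holds initially and survives deletions. Suppose that $w$ is inserted between $u$ and $v$, so that $d_L(w)=d_L(u)+1$ and $d_R(w)=d_R(v)+1$. If $u'$ is $u$ or lies to its left, then
$$\mathrm{val}(w)-\mathrm{val}(u')\ge\left\lfloor\frac{\mathrm{val}(v)-\mathrm{val}(u')}2\right\rfloor\ge2^{\,2B-d_L(u')-d_R(w)} .$$
If $v'$ is $v$ or lies to its right, then
$$\mathrm{val}(v')-\mathrm{val}(w)\ge\frac{\mathrm{val}(v')-\mathrm{val}(u)}2\ge2^{\,2B-d_L(w)-d_R(v')} .$$
This proves (1). In particular, every new value lies strictly between those of its neighbours, so Controller wins at resolution $N$. Her memory is a product vertex together with at most $m$ integers in $[0,N]$. ∎

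## 4. Phase games

This section proves the general result behind Theorems 1 and 2.

For $r,s\in[0,1)$, the *arc* from $r$ to $s$ is $[r,s]$ if $r\le s$, and $[r,1]\cup[0,s]$ otherwise.

A *phase game* $G$ is a finite program with $k$ registers. The registers hold real numbers in $[0,1)$ and are initially $0$. Each control state carries one of the following instructions, together with its successor states.

- **Choose.** A specified player picks the next state from a given nonempty set.
- **Set $r$.** A specified player writes any number in $[0,1)$ into register $r$.
- **Compare $r,s$.** The program branches on whether $r\le s$.
- **Far $r,s$.** Controller loses if the arc from $r$ to $s$ has length less than $\varepsilon$. Otherwise the play continues.
- **Stop.** A specified player wins.

A Büchi automaton with $n$ states accepts the infinite sequences of control states that Controller loses. We write $G_\varepsilon$ for the game with parameter $\varepsilon$.

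**Theorem 5.** Whether Controller wins $G_\varepsilon$ for some $\varepsilon>0$ is decidable in time $(2|G|)^{\mathrm{poly}(k+n)}$. If she does, then she wins with $\varepsilon=4^{-B}$ for some $B\le|G|\cdot2^{\mathrm{poly}(k+n)}$.

### The associated ruler game

A *diagram* is a total preorder on the registers and the live markers with two properties. The markers are strictly increasing in list order. Every register is at least the left end and strictly less than the right end.

At resolution $N$, a marker $u$ stands for the real number $\mathrm{val}(u)/N$. Real register values then determine a *true* diagram. Density of the reals gives the following fact.

> **(D)** If a diagram is true when restricted to everything except the register $r$, then some value of $r$ in $[0,1)$ makes the whole diagram true.

The ruler game $H(G)$ allows $m=2k+4$ markers. Its main vertices are pairs $(q,\tau)$ of a control state and a diagram. Initially every register equals the left end. At $(q,\tau)$ Controller has three options.

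1. She deletes a marker, and $\tau$ is restricted accordingly.
2. She inserts a marker, if fewer than $m$ are live. Plant then picks any diagram that extends $\tau$ to the new ruler.
3. She executes the instruction at $q$.

Instructions are executed on diagrams as follows.

- **Choose** and **Stop** are unchanged, and **Compare** is read from $\tau$.
- For **Set $r$**, the specified player picks any diagram that agrees with $\tau$ apart from $r$.
- **Far $r,s$** succeeds if $\tau$ shows two consecutive markers $u<v$ with $[u,v]$ contained in the arc from $r$ to $s$. Otherwise Controller loses.

Immediate wins and losses lead to sink vertices. A play is bad in three cases: it reaches Controller's losing sink; it eventually consists of insertions and deletions only; or it executes an infinite sequence of control states that is losing in $G$. A Büchi automaton with $O(n)$ states accepts these plays. Moreover, $|H(G)|\le|G|\cdot2^{\mathrm{poly}(k)}$.

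Theorem 5 now follows from Lemma 4 and the next two lemmas.

**Lemma 6.** If Controller wins $H(G)$ at resolution $N$, then she wins $G_{1/N}$.

*Proof.* She simulates her winning strategy for $H(G)$, and keeps the simulated diagram true for the actual register values.

When the strategy inserts a marker, she answers on Plant's behalf with the true diagram. When Plant sets a register or chooses a state in $G$, she reports the true diagram or the chosen state to the strategy. She copies the strategy's own choices of states. When it sets a register, she picks a real value by (D).

The simulated play is not bad. So the next instruction is always reached after finitely many ruler operations, and the sequence of control states is winning. At each **Far** instruction the arc contains the interval between two distinct markers, so its length is at least $1/N$. ∎

**Lemma 7.** If Controller wins $G_\varepsilon$ with $0<\varepsilon\le1$, then she wins $H(G)$ at every resolution $N\ge2/\varepsilon$.

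*Proof.* Let $\sigma$ be a winning strategy in $G_\varepsilon$. While playing $H(G)$, Controller maintains a *shadow play* of $G_\varepsilon$ consistent with $\sigma$. Let $\nu$ denote its current register values.

Call a register $r$ *pinned* if markers with the values $\lfloor N\nu(r)\rfloor$ and $\lfloor N\nu(r)\rfloor+1$ are live. These two markers are its *pins*. Between the simulations of successive instructions she maintains this invariant:

> The diagram is true for $\nu$, every register is pinned, and every live marker is an end or a pin.

At those moments at most $2k+2$ markers are live. She establishes the invariant by inserting a marker with value $1$. Plant's answer is forced, since all registers equal the left end.

The key observation is that **Plant has no freedom in answering about a pinned register.** A new marker has a new integer value, so it lies below both pins or above both pins. Transitivity then determines its order relative to the register, and this order is the true one.

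She handles each instruction as follows, and afterwards deletes every marker that is neither an end nor a pin.

*Choose, Compare, Stop.* She follows $\sigma$ and copies Plant's choices to the shadow play. Comparisons have the same outcome in both games, because the diagram is true.

*Set $r$, by Controller.* Suppose that $\sigma$ picks $z$. She inserts markers with values $\lfloor Nz\rfloor$ and $\lfloor Nz\rfloor+1$, unless they are already live. By the observation the diagram remains true. She then executes the instruction, choosing the true diagram for $\nu(r)=z$.

*Far $r,s$.* Since $\sigma$ is winning, the arc in the shadow play has length at least $\varepsilon\ge2/N$. So it contains a grid interval $[i/N,(i+1)/N]$. She inserts markers with values $i$ and $i+1$, unless they are already live. The diagram remains true, so the instruction succeeds.

*Set $r$, by Plant.* She executes the instruction, and Plant picks a diagram. She does not yet advance the shadow play. Let $u,v$ be the consecutive markers with $u\le r<v$ in the diagram. While $\mathrm{val}(v)-\mathrm{val}(u)\ge2$, she repeats three steps:

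1. Insert a marker between $u$ and $v$, with any available value, and receive Plant's answer.
2. Replace $u$ or $v$ by the new marker, so that $u\le r<v$ still holds.
3. Delete all markers except the ends, $u$, $v$, and the pins of the other registers.

The difference $\mathrm{val}(v)-\mathrm{val}(u)$ decreases, so the loop terminates. The other registers stay pinned throughout. Hence the final diagram is true apart from $r$. By (D), some real number $z$ makes it entirely true. She advances the shadow play by letting Plant write $z$ into $r$. Now $u$ and $v$ pin $r$, and the invariant is restored.

No case uses more than $2k+4$ markers, and each takes finitely many steps. The executed control states are those of a play consistent with $\sigma$. Thus the play of $H(G)$ is not bad. ∎

We also need initial values other than zero.

**Lemma 8.** Whether Controller wins $G_\varepsilon$ from register values $\nu$ for some $\varepsilon>0$ depends only on the order type of $(0,\nu)$. Given this order type, the question is decidable within the time bound of Theorem 5.

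*Proof.* Let $(0,\nu)$ and $(0,\nu')$ have the same order type. There is an increasing piecewise linear bijection $f$ of $[0,1]$ with $f\circ\nu=\nu'$. Let $\lambda>0$ be its least slope. Then $f$ preserves comparisons, and maps arcs of length at least $\varepsilon$ to arcs of length at least $\lambda\varepsilon$. It therefore transports a winning strategy for $G_\varepsilon$ from $\nu$ to a winning strategy for $G_{\lambda\varepsilon}$ from $\nu'$.

To decide the question, add a register that stays $0$. Prefix $G$ by instructions in which Controller sets all the other registers and loses unless they have the given order type. Apply Theorem 5. ∎

## 5. Upper bounds for Theorems 1 and 2

By monotonicity we may assume that $\varepsilon\le1$. Add a clock $x_*$, initially zero, that every edge resets. It measures the response time.

### Bounding delays

Two delays greater than $M$ are legal for the same actions. They lead to states that differ only in clock values above $M$, and both last more than one time unit. They are therefore interchangeable, also as regards time divergence. Consequently the winner of $\mathcal A(\varepsilon,\varepsilon)$ or $\mathcal A(\varepsilon,0)$ is unchanged if proposals satisfy $\Delta\le M+1$ and actual delays satisfy $\Delta'\le M+2$.

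### Storing times in a phase game

Let $T$ be the current time and $T_x$ the time of the last reset of clock $x$. The *phase* of a time is its fractional part. We keep the phases of $T$ and of all $T_x$ in registers. The control state stores the location and the *ages*
$$\mathrm{age}(x)=\min\bigl(\lfloor T\rfloor-\lfloor T_x\rfloor,\ M+1\bigr).$$
A clock of age $M+1$ has a value greater than $M$. A future time $t\in[T,T+M+3]$ is stored as its phase, in a register, and the integer $\lfloor t\rfloor-\lfloor T\rfloor$, in the control state.

The following operations are then available.

- **Picking a time.** A player uses Choose for the integer and Set for the phase.
- **Checking a condition.** The stored integers and the order of the phases determine the relative order of $T$, the future times, and those times $T_x+c$ with $0\le c\le M$ that are at least $T$. Atoms change truth value only at the times $T_x+c$. So comparisons decide whether a guard or invariant holds, or a move is legal, at a stored time or throughout the interval between two stored times.
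- **Copying a register.** A player sets the register, and loses unless it equals the source.
- **Asserting $t'-t\ge\varepsilon$, where $t\le t'$.** If $t'-t\ge1$, do nothing. Otherwise apply Far to the two phases.

### The program for Theorem 1

One round of $\mathcal A(\varepsilon,\varepsilon)$ is simulated as follows. A player whose choice fails a check loses.

1. Controller relinquishes, or picks $a\in A_C\cup\{\bot\}$ and times $t,t^+$ with $T\le t\le T+M+1$ and $t\le t^+\le t+1$. In the second case the program checks that $a$ is legal throughout $[t,t^+]$. If $a\notin J$, it checks that $t^+=t$. If $a\in J$, it asserts $t^+-t\ge\varepsilon$ and $t-T_{x_*}\ge\varepsilon$.
2. Plant picks a reply and its time $t'\le T+M+2$. The program checks that the rules allow this reply, taking $[t,t^+]$ as the window.
3. The program updates the location, the ages and the registers. It records whether Controller is blamed and whether $\lfloor T\rfloor$ has increased.

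For $\mathcal A(\varepsilon,0)$, omit the second assertion in step 1.

Time diverges exactly when $\lfloor T\rfloor$ increases infinitely often. So Controller loses an infinite play in two cases:

- $\lfloor T\rfloor$ increases infinitely often, and the largest recurring priority is odd;
- $\lfloor T\rfloor$ is eventually constant, and she is blamed infinitely often.

A Büchi automaton with $O(|L|)$ states accepts these plays. It guesses the case and, in the first case, the priority. This defines a phase game $G$ that does not depend on $\varepsilon$.

Controller wins $G_\varepsilon$ if and only if she wins the timed game with jitter $\varepsilon$. Indeed, she can follow a timed strategy in $G_\varepsilon$ by taking $t^+=t+\varepsilon$ for imprecise actions. Conversely, a proposal that passes step 1 is allowed in the timed game, and its true window is contained in $[t,t^+]$. Every reply to it in the timed game is therefore also a reply in $G_\varepsilon$.

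The game $G$ has $|X|+O(1)$ registers, has size $2^{\mathrm{poly}(|\mathcal A|)}$, and can be built in exponential time. Theorem 5 gives an exponential-time algorithm, and also gives part (b).

To start from an arbitrary clock valuation $\kappa$, put $T=0$ and $T_x=-\kappa(x)$, after replacing values above $M$ by $M+1$. The region of $\kappa$ determines the ages and the order type of the phases together with $0$. By Lemma 8, $\mathrm{Rob}(\mathcal A)$ is a union of regions, and each of the exponentially many regions can be tested in exponential time. This proves (a), except for hardness.

### The program for Theorem 2

Nominal delays can be limited to $M+2$, since from that value on all perturbed delays exceed $M$. For an exact move, the player picks an edge and a time, and the program checks the guard.

For an imprecise move, Controller picks an edge and times
$$T\le t^-\le t\le t^+\le T+M+3 .$$
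The program asserts $t-t^-\ge\varepsilon$ and $t^+-t\ge\varepsilon$. It checks the guard throughout $[t^-,t^+]$ in the conservative semantics, and at $t$ in the excess semantics. Plant then picks the firing time in $[t^-,t^+]$.

Controller can follow a timed strategy by taking $t^\pm=t\pm\varepsilon$, and a wider interval only helps Plant. So the two games have the same winner for each $\varepsilon\le 1$. Theorem 5 applies with the same size bounds as before.

## 6. Upper bound for Theorem 3

We construct a ruler game in which Controller chooses her own sampling instants. The ruler represents one time unit and is traversed repeatedly from left to right. A *slot* is now the half-open interval between two consecutive markers, in the current time unit.

### The ruler game

A vertex stores the following *visible data*:

- the location and the ages of the clocks;
- the ruler length and the position of the current slot;
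- for each clock, its *home*, which is the slot of the ruler in which it was last reset;
- the command still due in the current slot and the command for the next slot, either of which may be absent.

It also stores a nonempty set $K$ of diagrams. Their registers are the phases of the $T_x$ and of $T$, where $T$ is the time of the latest event. Initially $K$ contains only the diagram in which all phases equal the left end. No command is due in the first slot, and this slot becomes the home of every clock.

*Opening a slot.* Let $u$ be the marker at which the slot starts. All markers are deleted except the ends, $u$, and the endpoints of homes. Controller ends the slot either at the successor of $u$ or at a new marker inserted immediately after $u$. **She may not insert a marker inside a home.** She also names the command for the following slot. At most $2|X|+4$ markers are ever live.

*Playing a slot.* Plant announces events one at a time. An event is one of:

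- an edge of Plant;
- delivery of the due command, resulting in its edge or in a fault;
- the end of the slot, provided that no command is still due in it.

At the end of a slot, $T$ moves to its right endpoint. If this is the right end of the ruler, the phase of $T$ returns to the left end and the ages increase.

*Updating $K$.* Give the markers any values, and consider real times $T$ and $T_x$ that agree with the visible data. We use the following property.

> **(S)** Whether an event can occur next, and which diagrams can result from it, depends only on the visible data and the current diagram. Each such diagram can be reached from every choice of real times and marker values with the current diagram.

To see this, note that an event amounts to choosing one new time. This time is the end of the slot, or lies in the slot at or after $T$. All guards and invariants are decided by the ages and the order of the phases. By (D), every admissible position of the new phase can be realized.

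The ruler operations transform each diagram in a uniquely determined way. For an insertion this holds because $T$ is at $u$, every $T_x$ lies in its home, and the new marker lies in no home.

After each event or ruler operation, $K$ is replaced by the set of all successors of its diagrams. Plant may announce an event only if this set is nonempty. If it has no announcement, the play enters a sink that is winning for Controller. A play is bad if it contains a fault, or has infinitely many slots and violates the parity objective. A Büchi automaton with $O(|L|)$ states accepts the bad plays.

Once the markers have values, the slots are actual intervals of time. Property (S) gives the following correspondence.

> **(R)** A finite or infinite sequence of announcements is allowed if and only if it is the event sequence of a real run with these slots and commands.

Indeed, by induction the diagram of a real run always belongs to $K$, so its events may be announced. Conversely, every diagram in an updated set has a predecessor in the previous set. So an allowed sequence carries a path of successive diagrams, by König's lemma in the infinite case. By (S), this path can be realized one step at a time.

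### From digital controllers to the ruler game

Let $D$ be a correct controller of rate $N$. At resolution $N$, Controller always ends a slot that starts at $u$ at the value $\mathrm{val}(u)+1$, inserting that marker if necessary. All homes then have width $1$, so no forbidden insertion is needed. She names the commands that $D$ issues on the announced events.

By (R), a bad play would give a run of $D$ with a fault, or a time-divergent run of $D$ that violates the objective. So she wins.

### From the ruler game to digital controllers

Suppose that Controller wins at some resolution. By Lemma 4, she wins with finite memory at every resolution $N\ge4^B$. Her slots are then unions of consecutive slots of length $1/N$, so a digital controller of rate $N$ can simulate her strategy.

When she opens a slot $[t,t')$ and names a command for the following slot, the digital controller issues that command at time $t'-1/N\ge t$. The command is delivered in $[t',t'+1/N)$, which lies inside her following slot.

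By (R), every run yields a play consistent with her strategy. Hence no fault occurs. A time-divergent run passes through infinitely many of her slots, so it satisfies the objective. The simulation needs only her finite memory and a counter modulo $N$.

### Size of the game

The visible data take exponentially many values. It remains to count the reachable sets $K$.

We claim that each of them is defined by a conjunction of inequalities $\alpha<\beta$ and $\alpha\le\beta$ between phases and markers, regarded as real variables. This holds initially. Given the ages, an atom $x\bowtie c$ is either constant or a comparison between two phases. Guards and invariants are conjunctions of atoms, and an invariant holds throughout a delay exactly when it holds at both endpoints. So every update, except a fault (which ends the game), adds variables, adds inequalities, and existentially quantifies old variables. Over a dense order, a quantified variable is eliminated by comparing each of its lower bounds with each of its upper bounds. The result is again such a conjunction, which proves the claim.

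There are $O(|X|)$ variables, and hence $2^{O(|X|^2)}$ reachable sets $K$. Each contains at most exponentially many diagrams. The reachable part of the ruler game can thus be built in exponential time. Lemma 4 gives the EXPTIME upper bound and the bound on $N$.

## 7. Lower bounds

Both constructions have $J=A_C$ and two sink locations, *good* and *bad*. The location *bad* has priority $1$ and all others have priority $0$, so the objective is to avoid *bad*. Invariants that are not mentioned are true. In strategies for Controller, she relinquishes wherever she has no edge.

In strategies for Plant, it fires its intended edge as soon as the rules of a round allow. Otherwise it executes Controller's proposal, or idles for one time unit if she relinquishes in a sink. In every non-sink location below, an edge of Plant becomes enabled within bounded time. So Controller loses if she stalls there, because time converges and she is blamed infinitely often. She also loses every play that reaches *bad*.

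### EXPTIME-hardness

A *countdown game* has finitely many transitions $(s,j,s')$, where $j$ is a positive integer in binary, an initial state, and a target $c>0$ in binary. At state $s$, Player 1 picks a number $j$ that labels a transition from $s$. Player 2 then picks a transition $(s,j,s')$. Player 1 wins if the sum of the chosen numbers ever equals $c$. Deciding the winner is EXPTIME-complete [JLS].

Use clocks $x,w$ and locations $s$ and $(s,j)$, for each number $j$ available at $s$.

- At $s$, Controller has an edge to each $(s,j)$, with guard $x<1$ and no reset. Plant has an edge to *bad* with guard $x\ge1$.
- The location $(s,j)$ has invariant $x\le j$. All its edges belong to Plant and require $x=j$. If $w=c$, there is an edge to *good*. If $w>c$, there is an edge to *bad*. If $w<c$, there is an edge to $s'$ that resets $x$, for each transition $(s,j,s')$.

Whenever a location $s$ is entered, $w$ is exactly the sum chosen so far. If Player 2 wins the countdown game, Plant therefore wins for every jitter and every rate.

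If Player 1 wins, Controller follows that strategy. With $\varepsilon=1/4$, she aims each action at $x=1/2$. A digital controller of rate $3$ learns of the entry into $s$ when $x=1/3$, and its command is delivered while $2/3\le x<1$.

For the turn-based semantics, give $s$ to Controller and all other locations to Plant. Drop the invariants and the edges from $s$ to *bad*, and add loops at the sinks. The same strategies apply, with Plant choosing zero perturbation when Player 2 wins.

This proves hardness in Theorems 1(a), 2 and 3.

### Proof of Theorem 1(c)

Let $R=2^n$. The game has clocks $x,y,z,w$ and starts in *init*. The edge *cut* belongs to Controller, and all other edges belong to Plant.

| Location | Invariant | Guard | Reset | Target |
|---|---|---|---|---|
| init | $x\le1$ | $x=1$ | $x,w$ | open |
| open | true | $y\le2$ (*cut*) | $z$ | pick |
| | | $y>2$ | none | bad |
| pick | $z\le0$ | true | $y$ | waitX |
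| | | true | $x$ | waitY |
| waitY | $y\le2$ | $y=2$ | $y$ | waitX |
| waitX | $x\le2$ | $x=2\wedge w\le2R+1$ | $x$ | open |
| | | $x=2\wedge w>2R+1$ | none | good |

The game has size $O(n)$. Measure time by $w$ after *init*, and number the visits to *open* from $0$. Let visit $i$ begin at time $\alpha_i$, and let $\beta_i$ be the time at which $y$ would then reach $2$. Thus $[\alpha_0,\beta_0]=[0,1]$.

Controller must cut at some time $t\in[\alpha_i,\beta_i]$. Plant's two choices at *pick* give, respectively,
$$[\alpha_{i+1},\beta_{i+1}]=[\alpha_i+2,\ t+2]\qquad\text{and}\qquad[\alpha_{i+1},\beta_{i+1}]=[t+2,\ \beta_i+2].$$
Hence $[\alpha_i,\beta_i]\subseteq[2i,2i+1]$, and *good* is reached exactly after the cuts in visits $0,\dots,R$.

If Plant always keeps the shorter part, then $\beta_R-\alpha_R\le2^{-R}$. The window of the last cut must fit inside this interval. So Controller loses whenever $\varepsilon>2^{-R}$.

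Now let $\varepsilon=4^{-(R+1)}$. Controller always opens her window at the midpoint of $[\alpha_i,\beta_i]$, repeating the proposal if Plant idles. Suppose that $i\le R$ and $\beta_i-\alpha_i\ge4^{-i}$. Then $\varepsilon$ is at most a quarter of this length. The proposal is therefore allowed, including its response time, and both parts have length at least $4^{-(i+1)}$. By induction she avoids *bad*, and she is blamed at most $R+1$ times. So she wins. ∎

This completes the proofs of Theorems 1, 2 and 3.

## 8. Conclusion

Finding out whether some finite precision suffices to win a timed parity game has the same complexity, EXPTIME, as solving the game with perfect precision. This holds even though the precision required may take exponentially many bits to write down.

Two questions remain. We bound the tolerable jitter but do not compute its exact supremum. Theorem 3 assumes that all edges are visible and that the controller's timer does not drift, and we have not treated the case of a drifting timer.
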